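\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,dsfont,enumerate,hyperref}
\usepackage[margin=2.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand\Ab{\mathbb A}
\newcommand\Ac{\mathcal A}
\newcommand\Bc{\mathcal B}
\newcommand\Cc{\mathcal C}
\newcommand\Char{\mathds 1}
\newcommand\Eb{\mathbb E}
\newcommand\Fc{\mathcal F}
\newcommand\N{\mathbb N}
\newcommand\Nc{\mathcal N}
\newcommand\Pb{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\e{\mathbf e}
\newcommand\ve{\varepsilon}
\newcommand\Tr{\operatorname{Tr}}

\title{The sharp fractal uncertainty exponent for Cantor sets with random alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

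\begin{document}

\begin{abstract}
We determine the sharp exponent in the fractal uncertainty principle (FUP) for discrete Cantor sets with random alphabets. For a base of $M$ digits and almost all alphabets of cardinality $A=M^\delta\le M/2$, as $A\to\infty$, it equals
$$\frac{1-\delta}{2}-\frac{\log\big(2\sqrt{1-A/M}\big)+o(1)}{\log M}.$$
The leading term is the best possible one. The previous bound, due to Eswarathasan-Han, was $\frac12-\frac34\delta-\ve$ for $\delta<\frac23$. We also show that for each $\delta\in(0,1)$ the limiting Cantor sets satisfy the FUP on the real line, at all scales, with exponent $\frac{1-\delta}2-O(1/\log M)$, and that the order of this loss is optimal. The proofs treat a random matrix as an operator on low-degree functions of the alphabet.
\end{abstract}

\maketitle

\section{Introduction}

A fractal uncertainty principle (FUP) limits how well a function and its Fourier transform can both concentrate near fractal sets. In the formulation of Dyatlov-Zahl \cite{DZ}, it is an estimate
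\begin{equation}\label{eq:FUP}
\|\Char_X\Fc_h\Char_Y\|_{L^2(\mathbb R)\to L^2(\mathbb R)}=O(h^\beta)\quad\text{as }h\to0,\qquad \Fc_hf(\xi)=\frac1{\sqrt{2\pi h}}\int e^{-\frac{ix\xi}h}f(x)\,dx,
\end{equation}
where $X$ and $Y$ are $h$-neighborhoods of fractals. Bourgain-Dyatlov \cite{BD} proved it with some $\beta>0$ for all regular sets of dimension less than one. See Dyatlov \cite{Dy} for a survey. This paper is about the size of the exponent for typical Cantor sets.

We use the discrete model of Dyatlov-Jin \cite{DJ1}. Fix a base $M\ge3$ and an alphabet $\Ac\subset\{0,\dots,M-1\}$ of cardinality $A$, with $1<A<M$. For $k\in\N$ and $N=M^k$, put
$$\Cc_k=\Cc_k(M,\Ac)=\Big\{\sum_{i=1}^ka_iM^{k-i}:a_i\in\Ac\Big\},\qquad r_k=\|\Char_{\Cc_k}\Fc_N\Char_{\Cc_k}\|.$$
Here $\Fc_N$ is the unitary matrix with entries $N^{-1/2}\e(-ab/N)$, $0\le a,b<N$, and $\e(t)=e^{2\pi it}$. Throughout,
$$\delta=\frac{\log A}{\log M},\qquad\alpha=\frac AM=M^{\delta-1},\qquad\sigma=\sqrt{\alpha(1-\alpha)}.$$
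The number $\delta$ is the dimension of $\Cc_\infty=\bigcap_kM^{-k}(\Cc_k+[0,1])$. The letters $c,C$ denote positive absolute constants, and $C_M$ depends only on $M$.

Two exponents are attached to an alphabet: the sharp exponent of Eswarathasan-Han \cite{EH} and the limiting exponent of \cite{DJ1},
$$\beta^s(M,\Ac)=\sup\{\beta\ge0:r_k\le N^{-\beta}\text{ for all }k\},\qquad\beta(M,\Ac)=-\lim_{k\to\infty}\frac{\log r_k}{k\log M}.$$
Dyatlov-Jin proved that $r_{k+l}\le r_kr_l$. Hence the limit exists and
\begin{equation}\label{eq:r1}
\beta(M,\Ac)\ge\beta^s(M,\Ac)=-\frac{\log r_1}{\log M}.
\end{equation}
They also proved that $\beta(M,\Ac)>\max\{0,\frac12-\delta\}$.

\begin{rmk}[The range of the exponents]
The nonzero columns of $\Char_{\Cc_k}\Fc_N\Char_{\Cc_k}$ have norm $\alpha^{k/2}$, so neither exponent exceeds $\frac{1-\delta}2$. Lai-Shi \cite{LS} characterized the alphabets with $\beta(M,\Ac)=\frac{1-\delta}2$. If $A>M/2$, then any two $A$-dimensional subspaces of $\mathbb C^M$ intersect nontrivially, so $r_1=1$ and $\beta^s(M,\Ac)=0$.
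\end{rmk}

Let $\Ab(M,A)$ be the set of alphabets of cardinality $A$, with the uniform probability measure $\mu$. The following is \cite[Theorem 1.2]{EH}.

\begin{thm}[Eswarathasan-Han]\label{thm:EH}
Let $\delta\in(0,\frac23)$ and $\ve>0$. Then $\beta^s(M,\Ac)\ge\frac12-\frac34\delta-\ve$ outside a set of measure at most $4M\exp(-M^{4\ve}/64)$.
\end{thm}

Our main theorem gives the best possible exponent in every dimension, together with the next term of the asymptotics.

\begin{thm}\label{thm:main}
Let $M\ge3$ and $1<A<M$.
\begin{enumerate}[(i).]
\item If $M^\ve\ge4$, then
$$\beta^s(M,\Ac)\ge\frac{1-\delta}2-\ve$$
outside a set of measure at most $6A\exp(-M^{\frac\delta2+\ve}/12)$.
\item If $A\le M/2$, then outside a set of measure at most $C\exp(-cA^{1/7})$,
$$\Big|\frac{r_1}{2\sqrt{\alpha(1-\alpha)}}-1\Big|\le A^{-\frac18},\quad\text{and so}\quad\beta^s(M,\Ac)=\frac{1-\delta}2-\frac{\log(2\sqrt{1-\alpha})+O(A^{-1/8})}{\log M}.$$
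\end{enumerate}
\end{thm}

All constants are absolute, and no arithmetic condition is imposed on $M$. The power $M^{\frac\delta2+\ve}$ in (i) is optimal; see the remark in Subsection \ref{sec:upper}. Every alphabet satisfies $\sqrt\alpha\le r_1\le\sqrt{A\alpha}$, so $\log(r_1/2\sigma)=O(\log A)$ on the exceptional set in (ii). Averaging gives

\begin{thm}\label{thm:E}
For $1<A\le M/2$,
$$\Eb(\beta^s(M,\Ac))=\frac{1-\delta}2-\frac{\log(2\sqrt{1-\alpha})+O(A^{-1/8})}{\log M}.$$
\end{thm}

To pass to the limiting exponent, we prove a deterministic converse to submultiplicativity.

\begin{thm}\label{thm:super}
For every alphabet and all $k,l\in\N$, we have $r_{k+l}\ge r_kr_l/\sqrt3$. Consequently,
$$N^{-\beta(M,\Ac)}\le r_k\le\sqrt3\,N^{-\beta(M,\Ac)}\quad\text{for all }k.$$
In particular, if $A\to\infty$ and $A/M\to0$, then with probability tending to one,
\begin{equation}\label{eq:limit}
\frac{1-\delta}2-\frac{\log2+o(1)}{\log M}\le\beta(M,\Ac)\le\frac{1-\delta}2-\frac{\log(2/\sqrt3)-o(1)}{\log M}.
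\end{equation}
\end{thm}

The discrete FUP corresponds to the values $h=(2\pi M^k)^{-1}$ in \eqref{eq:FUP}. The next theorem removes this restriction. Write $\Cc_\infty(h)=\Cc_\infty+[-h,h]$.

\begin{thm}\label{thm:allh}
Let $(\log M)^{20}\le A<M$. For all alphabets outside a set of measure at most $C\exp(-cA^{1/5})$,
$$\|\Char_{\Cc_\infty(h)}\Fc_h\Char_{\Cc_\infty(h)}\|\le C_M\,h^{\frac{1-\delta}2-\frac C{\log M}}\quad\text{for all }0<h<1.$$
\end{thm}

The exponent here cannot exceed $\beta(M,\Ac)$, by \eqref{eq:back} below. So \eqref{eq:limit} shows that a loss of order $1/\log M$ is necessary.

Han-Salekani \cite{HS} studied a different ensemble. Every finite word $w$ in the digits, including the empty one, receives an independent uniform alphabet $\Ac_w\in\Ab(M,A)$. The set $\Cc_k$ consists of the numbers $\sum a_iM^{k-i}$ with $a_i\in\Ac_{a_1\cdots a_{i-1}}$ for all $i$, and $\Cc_\infty$ is defined as before. They obtained the exponent $\frac12-\frac34\delta-\ve$ in \eqref{eq:FUP} for $\delta<\frac23$, and they noted that the question answered by Theorem \ref{thm:allh} was open. For their ensemble our method gives the best possible exponent in every base.

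\begin{thm}\label{thm:tree}
Let $M\ge3$ and $1<A<M$. Almost surely, the Han-Salekani Cantor set satisfies
$$\|\Char_{\Cc_\infty(h)}\Fc_h\Char_{\Cc_\infty(h)}\|=O\big(h^{\frac{1-\delta}2}|\log h|^4\big)\quad\text{as }h\to0.$$
The power of $h$ cannot be increased.
\end{thm}

Among deterministic results, the closest to Theorem \ref{thm:allh} is that of Kangabire \cite{Ka}. For $\Ac=\{0,\dots,A-1\}$, $\delta\le\frac12$ and large $M$, he obtained exponents close to $\frac{1-\delta}2$ for most dilations of the Fourier transform.

Theorem \ref{thm:main} is also a statement about random submatrices of $\Fc_M$. Building on Bourgain-Tzafriri \cite{BT}, Tropp \cite{Tr} treated rows and columns that are selected independently of each other. He proved norm bounds $O(\sqrt\alpha\log M)$ in general and $O(\sqrt\alpha)$ for fixed $\alpha$, and he conjectured the asymptotic value $2\sqrt{\alpha(1-\alpha)}$. The leading term $\frac{1-\delta}2$ alone could also be derived from those bounds by decoupling, although this does not seem to have been noticed in the FUP literature. For fixed $\alpha$, the value $2\sqrt{\alpha(1-\alpha)}$ is the edge of the limiting singular value distribution; see Farrell \cite{F} and Kunisky \cite{Ku}. Theorem \ref{thm:main}(ii) shows that the norm of a random principal submatrix sits at this edge, uniformly down to the sparsest regime.

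We finally turn to open quantum baker's maps. Let $N$ be any multiple of $M$, and let $\chi\in C_c^\infty((0,1);[0,1])$ act on $\mathbb C^{N/M}$ as multiplication by $\chi(jM/N)$. Set
$$B_N=\Fc_N^*\operatorname{diag}(D_0,\dots,D_{M-1}),\qquad D_a=\Char_\Ac(a)\,\chi\Fc_{N/M}\chi,$$
and let $\varrho(B_N)$ be its spectral radius.

\begin{cor}[Spectral gaps]\label{cor:gap}\hfill
\begin{enumerate}[(i).]
\item For the non-exceptional alphabets in Theorem \ref{thm:main}(ii),
$$\limsup_{k\to\infty}\varrho(B_{M^k})\le2(1+A^{-1/8})\sqrt{\alpha(1-\alpha)}.$$
\item For the non-exceptional alphabets in Theorem \ref{thm:allh}, $\limsup\varrho(B_N)\le C\sqrt\alpha$ as $N\to\infty$ through all multiples of $M$.
\end{enumerate}
\end{cor}

\subsection*{Outline of the proof}
Theorem \ref{thm:EH} comes from bounding the entries of a Gram matrix one at a time. We instead estimate high moments, which involve only random vectors that are low-degree polynomials in the indicators of the digits.

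Let $u$ be such a vector, supported in the alphabet. Its $a$-th coordinate vanishes unless the digit $a$ is selected. This forces all but a fraction $\alpha$ of the mass of $u$ onto monomials that contain the variable $a$. The coefficient of each monomial in this part is a sparse vector, and sparse vectors are almost orthogonal to Fourier transforms of sparse vectors. The triangle inequality for angles then gives the bound $\sin(2\arcsin\sqrt\alpha)=2\sigma$. The splitting is modeled on the creation and annihilation operators of free probability \cite{VDN}.

Section \ref{sec:low} develops this argument. Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:super} proves Theorem \ref{thm:super}. Section \ref{sec:allh} applies the argument to many digits at once and proves the remaining results.

\section{Low-degree functions on the space of alphabets}\label{sec:low}

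\subsection{Product spaces}
Let $(\omega_w)_{w\in W}$ be finitely many independent random variables, each with finitely many values. For $U\subset W$, let $\Eb_U$ denote averaging over the variables in $U$. Every function $f$ of these variables has the orthogonal Efron-Stein expansion \cite{ES}
$$f=\sum_{S\subset W}f_S,\qquad f_S=\prod_{w\in S}(1-\Eb_w)\prod_{w\notin S}\Eb_w\,f.$$
The \emph{degree} of $f$ is the largest $|S|$ with $f_S\ne0$. Multiplication by a function of $k$ variables raises the degree by at most $k$.

Suppose that $f$ vanishes outside an event $\mathcal E$ determined by the variables in $U$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:avg}
\sum_{S\cap U=\emptyset}\Eb|f_S|^2=\Eb|\Eb_Uf|^2\le\Pb(\mathcal E)\,\Eb|f|^2.
\end{equation}

For random vectors indexed by a finite set $V$, we use the inner product
$$\langle v,u\rangle=\Eb\sum_{a\in V}v(a)\overline{u(a)},$$
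and we expand each coordinate as above. A family $\mathbf X=(X_S)_{S\subset W}$ of deterministic subsets of $V$ defines an orthogonal projection
$$\Pi_{\mathbf X}u=\sum_S\Char_{X_S}u_S.$$
A deterministic matrix $K$ commutes with $u\mapsto u_S$. Therefore, if $u$ or $v$ has degree at most $d$, then
\begin{equation}\label{eq:block}
|\langle K\Pi_{\mathbf Y}v,\Pi_{\mathbf X}u\rangle|=\Big|\sum_{|S|\le d}\langle K\Char_{Y_S}v_S,\Char_{X_S}u_S\rangle\Big|\le\max_{|S|\le d}\|\Char_{X_S}K\Char_{Y_S}\|\cdot\|\Pi_{\mathbf X}u\|\,\|\Pi_{\mathbf Y}v\|.
\end{equation}

\begin{lem}\label{lem:mom}
Let $X\subset V$ be a random set such that each event $\{a\in X\}$ depends on at most $k$ variables. Let $T=\Char_XK\Char_X$ and $m\in\N$. Suppose that
$$|\langle Kv,u\rangle|\le\Lambda\|u\|\|v\|$$
whenever $u,v$ are supported in $X$ and one of them has degree at most $mk$. Then $\|Tv\|,\|T^*v\|\le\Lambda\|v\|$ for every $v$ supported in $X$ of degree at most $mk$, and
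$$\Eb\Tr(T^*T)^m\le\Lambda^{2m}\,\Eb|X|.$$
\end{lem}

\begin{proof}
For such $v$, the vector $u=Tv=\Char_XKv$ is supported in $X$, has degree at most $\deg v+k$, and satisfies $\|u\|^2=\langle Kv,u\rangle$. Hence $\|u\|\le\Lambda\|v\|$. The same holds for $T^*$.

Let $e_b$, $b\in V$, be the standard basis. Then
$$\Eb\Tr(T^*T)^m=\sum_b\|\cdots TT^*T\,\Char_Xe_b\|^2,$$
with $m$ alternating factors. Since $\Char_Xe_b$ has degree at most $k$, the first assertion applies to each factor. Finally, $\sum_b\|\Char_Xe_b\|^2=\Eb|X|$.
\end{proof}

\subsection{From product spaces to alphabets}
Let $\xi_0,\dots,\xi_{M-1}$ be independent Bernoulli variables of mean $\alpha$, and let $\Bc=\{a:\xi_a=1\}$. Conditioned on its cardinality, $\Bc$ is uniform. Also $\Pb(|\Bc|\ge A)\ge\frac12$, because a binomial distribution with integer mean has that mean as a median \cite{JS}. So for any property $\mathcal P$ that is preserved when digits are added,
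\begin{equation}\label{eq:transfer}
\mu(\Ac\text{ has }\mathcal P)\le2\,\Pb(\Bc\text{ has }\mathcal P).
\end{equation}
This comparison is standard; see \cite[Section 3.1]{Tr}.

\subsection{The basic estimate}
Take $V=W=\{0,\dots,M-1\}$, and put
$$Qu=\sum_S\Char_Su_S,\qquad E=1-Q.$$
Thus $(Eu)(a)=\Eb_au(a)$.

\begin{prop}\label{prop:basic}
Let $A\le M/2$ and $m\in\N$. If $u,v$ are supported in $\Bc$ and one of them has degree at most $m$, then
$$|\langle\Fc_Mv,u\rangle|\le\Big(2\sigma+\frac m{\sqrt M}\Big)\|u\|\|v\|.$$
Consequently, $T=\Char_\Bc\Fc_M\Char_\Bc$ satisfies
\begin{equation}\label{eq:mom}
\Eb\Tr(T^*T)^m\le A\Big(2\sigma+\frac m{\sqrt M}\Big)^{2m}.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\|u\|=\|v\|=1$, that $\langle\Fc_Mv,u\rangle\ge0$, and that $2\sigma+m/\sqrt M<1$. Put
$$\varphi=\arcsin\sqrt\alpha\le\frac\pi4,\qquad\psi=\arcsin\frac m{\sqrt M}.$$
Then $\sin2\varphi=2\sigma$ and $\sin\psi<1-\sin2\varphi\le\cos2\varphi$. So $2\varphi+\psi<\frac\pi2$.

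We measure angles with the real part of the inner product. Since $u(a)$ vanishes unless $\xi_a=1$, \eqref{eq:avg} gives $\|Eu\|^2\le\alpha$. Hence $\angle(u,Qu)\le\varphi$. In the same way, $\angle(\Fc_Mv,\Fc_MQv)=\angle(v,Qv)\le\varphi$.

The Hilbert-Schmidt bound gives $\|\Char_S\Fc_M\Char_S\|\le|S|/\sqrt M$. By \eqref{eq:block}, it follows that $\angle(\Fc_MQv,Qu)\ge\frac\pi2-\psi$. The triangle inequality for angles now yields $\angle(\Fc_Mv,u)\ge\frac\pi2-\psi-2\varphi$. Therefore
$$\langle\Fc_Mv,u\rangle\le\sin(2\varphi+\psi)\le\sin2\varphi+\sin\psi.$$
Lemma \ref{lem:mom} with $k=1$ gives \eqref{eq:mom}.
\end{proof}

\begin{rmk}
The proof uses only that $\Fc_M$ is unitary with entries bounded by $M^{-1/2}$. It is unchanged if the rows and columns are selected by two independent families of variables, as in \cite{Tr}.
\end{rmk}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

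If $A>M/2$ and $M^\ve\ge4$, then $\frac{1-\delta}2<\ve$ and (i) is trivial. We therefore assume that $A\le M/2$. Then $\alpha\le\sigma$ and $\sigma\sqrt M\ge\sqrt{A/2}$. As above, $T=\Char_\Bc\Fc_M\Char_\Bc$.

\subsection{The upper bound on $r_1$}\label{sec:upper}
We claim that for every $t>0$,
\begin{equation}\label{eq:tail}
\mu\big(r_1\ge2\sigma(1+t)\big)\le6A\exp\Big(-\frac{t^2}{1+t}\sqrt{A/2}\Big).
\end{equation}
Let $m=\lfloor t\sigma\sqrt M\rfloor\ge t\sqrt{A/2}-1$. If $m=0$, the right-hand side exceeds $1$. Otherwise, since $r_1$ does not decrease when digits are added, \eqref{eq:transfer}, \eqref{eq:mom} and Markov's inequality bound the left-hand side by
$$2A\Big(\frac{1+t/2}{1+t}\Big)^{2m}\le2A\exp\Big(-\frac{mt}{1+t}\Big).$$
This proves \eqref{eq:tail}.

By \eqref{eq:r1}, the inequality in (i) fails only if $r_1>M^\ve\sqrt\alpha$. Apply \eqref{eq:tail} with $1+t=M^\ve/2\ge2$, for which $t^2/(1+t)\ge M^\ve/8$. Since $8\sqrt2<12$, part (i) follows. The choice $t=A^{-1/8}$ gives the upper bound on $r_1$ in (ii).

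\begin{rmk}
Let $0<\ve<\frac12\min\{\delta,1-\delta\}$, let $M$ be large, and put $n=\lceil3M^{\frac\delta2+\ve}\rceil$. With probability at least $M^{-n}$, the alphabet contains $\{0,\dots,n-1\}$. On this block all entries of $\Fc_M$ have real part at least $1/(2\sqrt M)$, so $r_1\ge n/(2\sqrt M)>M^\ve\sqrt\alpha$. Hence the exceptional set in (i) has measure at least $\exp(-CM^{\frac\delta2+\ve}\log M)$.
\end{rmk}

\subsection{The lower bound on $r_1$}
We first show that \eqref{eq:mom} is nearly attained.

\begin{prop}\label{prop:lower}
There is an absolute constant $c_0\in(0,1)$ such that for $1\le m\le c_0A^{1/7}$,
$$\Eb\Tr(T^*T)^m\ge cAm^{-3/2}(2\sigma)^{2m}.$$
\end{prop}

\begin{proof}
We work with random $2M\times2M$ matrices, regarded as tuples of random columns, so that $\|y\|^2=\Eb\Tr(y^*y)$. The rows are labeled by two copies of the digits. Let $P$ multiply both rows labeled $a$ by $\xi_a$, and let $Q,E$ act on both copies. Put
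$$G=\begin{pmatrix}0&\Fc_M\\\Fc_M^*&0\end{pmatrix},\qquad H=PGP=\begin{pmatrix}0&T\\T^*&0\end{pmatrix}.$$
Note that $G=G^*=G^{-1}$.

For $y$ in the range of $E$, obtain $Ly$ by multiplying the rows labeled $a$ by $(\xi_a-\alpha)/\sigma$. Then $L$ is an isometry into the range of $Q$. It maps homogeneous elements of degree $j$ to homogeneous elements of degree $j+1$. Moreover,
\begin{equation}\label{eq:PL}
Py=\alpha y+\sigma Ly,\qquad PLy=\sqrt{\frac{1-\alpha}\alpha}\,Py.
\end{equation}

Define
$$y_1=\frac{1+G}2,\qquad y_{n+1}=EGLy_n,\qquad z_n=QGLy_n,\qquad\phi_n=\frac{Py_n}{\sqrt\alpha}=\sqrt\alpha\,y_n+\sqrt{1-\alpha}\,Ly_n.$$
Then $y_n$ is homogeneous of degree $n-1$, and $\|\phi_n\|=\|y_n\|\le\|y_1\|=\sqrt M$. For $n\ge2$, \eqref{eq:PL} gives $\langle\phi_n,\phi_1\rangle=\langle y_n,y_1\rangle=0$. By \eqref{eq:block}, $\|z_n\|\le nM^{-1/2}\|y_n\|\le n$.

We have $GLy_n=y_{n+1}+z_n$. Applying $G$ gives $Gy_n=Ly_{n-1}-Gz_{n-1}$ for $n\ge2$, while $Gy_1=y_1$. Insert these identities into
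$$H\phi_n=\sqrt\alpha\,PGy_n+\sqrt{1-\alpha}\,PGLy_n$$
and use \eqref{eq:PL}. The result is
$$H\phi_1=\alpha\phi_1+\sigma\phi_2+\eta_1,\qquad H\phi_n=\sigma\phi_{n-1}+\sigma\phi_{n+1}+\eta_n\quad(n\ge2),$$
where $\eta_n=P\eta_n$ has degree at most $n+1$ and $\|\eta_n\|\le2n$.

Let $J$ be the matrix indexed by $\N$ with $J_{11}=\alpha$, $J_{n,n+1}=J_{n+1,n}=\sigma$, and all other entries zero. Its column sums are at most $2\sigma$. Put $\Phi_l=\sum_{n\le l+1}(J^l)_{n1}\phi_n$. Then
$$H\Phi_l-\Phi_{l+1}=\sum_{n\le l+1}(J^l)_{n1}\eta_n$$
has degree at most $l+2$ and norm at most $2(l+1)(2\sigma)^l$.

By Proposition \ref{prop:basic} and Lemma \ref{lem:mom}, $H$ has norm at most $\rho=2\sigma+2m/\sqrt M$ on elements of the range of $P$ of degree at most $2m$. Hence
$$\|H^{2m}\phi_1-\Phi_{2m}\|\le\sum_{l=0}^{2m-1}\|H^{2m-1-l}(H\Phi_l-\Phi_{l+1})\|\le6m^2\rho^{2m-1}.$$
Since $y_1$ is an orthogonal projection, we obtain
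$$\frac2\alpha\,\Eb\Tr(T^*T)^m=\frac1\alpha\,\Eb\Tr H^{2m}\ge\langle H^{2m}\phi_1,\phi_1\rangle\ge M(J^{2m})_{11}-6m^2\rho^{2m-1}\sqrt M.$$
Counting Dyck paths gives $(J^{2m})_{11}\ge\frac1{m+1}\binom{2m}m\sigma^{2m}\ge cm^{-3/2}(2\sigma)^{2m}$. Also
\begin{equation}\label{eq:rho}
\rho^{4m}\le(2\sigma)^{4m}\big(1+m\sqrt{2/A}\big)^{4m}\le C(2\sigma)^{4m}.
\end{equation}
Thus $\Eb\Tr(T^*T)^m\ge A(2\sigma)^{2m}(cm^{-3/2}-Cm^2A^{-1/2})$, which suffices if $c_0$ is small.
\end{proof}

We now finish the proof of (ii). By adjusting $C$, we may assume that $A$ is large. Let $m=\lfloor c_0A^{1/7}\rfloor$. For a set of digits $\Ac$, let $\Nc(\Ac)$ be the number of singular values of $\Char_\Ac\Fc_M\Char_\Ac$ that exceed $2\sigma(1-A^{-1/8})$.

The other singular values of $T$ contribute at most $A(2\sigma)^{2m}\exp(-2mA^{-1/8})$ to $\Eb\Tr(T^*T)^m$. This is less than half of the lower bound in Proposition \ref{prop:lower}. By the Cauchy-Schwarz inequality, \eqref{eq:mom} and \eqref{eq:rho},
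$$cA^2m^{-3}(2\sigma)^{4m}\le\Eb\Nc(\Bc)\cdot\Eb\Tr(T^*T)^{2m}\le CA(2\sigma)^{4m}\,\Eb\Nc(\Bc).$$
So $\Eb\Nc(\Bc)\ge cA^{4/7}$.

Adding a digit adds one row and one column. By interlacing, $|\Nc(\Ac)-\Nc(\Ac')|\le2|\Ac\triangle\Ac'|$. Couple $\Bc$ with a uniform $\Ac\in\Ab(M,A)$ so that one contains the other. Then
$$\Eb\Nc(\Ac)\ge\Eb\Nc(\Bc)-2\,\Eb\big||\Bc|-A\big|\ge cA^{4/7}-2\sqrt A\ge\tfrac c2A^{4/7}.$$
The concentration inequality \cite[Theorem 2.1]{EH} states that a function $F$ on $\Ab(M,A)$ with this Lipschitz bound satisfies $\mu(|F-\Eb F|\ge s)\le2\exp(-cs^2/A)$. Hence $\mu(\Nc=0)\le2\exp(-cA^{1/7})$. This is the lower bound on $r_1$, and the formula for $\beta^s$ follows from \eqref{eq:r1}. \qed

\section{Proof of Theorem \ref{thm:super}}\label{sec:super}

For later use we include a dilation parameter. Let $\Fc_{N,\theta}$ be the matrix with entries $N^{-1/2}\e(-\theta ab/N)$, $0\le a,b<N$. Write
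$$a=a'M^l+a'',\qquad b=b''M^k+b',\qquad0\le a',b'<M^k,\quad0\le a'',b''<M^l.$$
With $x=a''/M^l$ and $y=b'/M^k$, both in $[0,1]$, we have
\begin{equation}\label{eq:fft}
\Fc_{M^{k+l},\theta}(a,b)=\Fc_{M^k,\theta}(a',b')\,\Fc_{M^l,\theta}(a'',b'')\,\e(-\theta a'b'')\,\e(-\theta xy).
\end{equation}
In this section $\theta=1$, so the third factor equals $1$. Also, $a,b\in\Cc_{k+l}$ exactly when $a',b'\in\Cc_k$ and $a'',b''\in\Cc_l$.

Let $T_k=\Char_{\Cc_k}\Fc_{M^k}\Char_{\Cc_k}$. Choose unit vectors with $T_k^*u'=r_kv'$ and $T_lv''=r_lu''$, and set
$$g(t)=\sum_{b'}|v'(b')|^2\,\e(-ty).$$
Since $|y-\frac12|\le\frac12$, we have
\begin{equation}\label{eq:g}
|g(t)|\ge\operatorname{Re}\big(\e(t/2)g(t)\big)\ge\cos\pi t\quad\text{for }|t|\le\tfrac12.
\end{equation}
For $x_0\in\mathbb R$, consider the test vectors
$$v(b)=v'(b')\,\e(x_0y)\,v''(b''),\qquad u(a)=u'(a')\,u''(a'')\,g(x-x_0).$$
Then $\|v\|=1$. Summing first over $a'$ and $b''$ in \eqref{eq:fft}, we find
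$$\langle T_{k+l}v,u\rangle=r_kr_l\sum_{a''}|u''(a'')|^2|g(x-x_0)|^2=r_kr_l\|u\|^2.$$
Hence $r_{k+l}\ge r_kr_l\|u\|$.

By \eqref{eq:g} and $\cos^2+\sin^2=1$,
$$|g(x)|^2+|g(x-\tfrac12)|^2+|g(x-1)|^2\ge1\quad\text{for all }x\in[0,1].$$
So $\|u\|^2\ge\frac13$ for some $x_0\in\{0,\frac12,1\}$, and $r_{k+l}\ge r_kr_l/\sqrt3$.

Thus $r_k$ is submultiplicative and $r_k/\sqrt3$ is supermultiplicative. By Fekete's lemma,
$$\sup_k\,(r_k/\sqrt3)^{1/k}=M^{-\beta(M,\Ac)}=\inf_k\,r_k^{1/k}.$$
The case $k=1$ gives $\beta^s\le\beta\le\beta^s+\log\sqrt3/\log M$. Now \eqref{eq:limit} follows from Theorem \ref{thm:main}(ii). \qed

\section{Proofs of Theorems \ref{thm:allh} and \ref{thm:tree}}\label{sec:allh}

\subsection{Dilations}
Let $\theta\in[1/M,1]$ and $N=M^k$, and put $r_k(\theta)=\|\Char_{\Cc_k}\Fc_{N,\theta}\Char_{\Cc_k}\|$. Let $\kappa=e^{2\pi}$. Expanding the exponential in its Taylor series gives the following fact.
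\begin{itemize}
\item[$(*)$] If $f,g$ are real and $|f|,|g|\le1$, then multiplying a kernel $K(x,y)$ by $\e(f(x)g(y))$ changes its operator norm by a factor between $\kappa^{-1}$ and $\kappa$.
\end{itemize}
We record four consequences.

First, let $\Cc_k=\Cc_k(M,\Ac)$ and remove the last factor in \eqref{eq:fft}. What remains is the composition of a transform $b'\to a'$, a multiplication by a phase, and a transform $b''\to a''$. So
\begin{equation}\label{eq:sub}
r_{k+l}(\theta)\le\kappa\,r_k(\theta)\,r_l(\theta).
\end{equation}

Second, write $\theta b$ as the sum of its integer and fractional parts, and remove the fractional part by $(*)$. The map $b\mapsto\lfloor\theta b\rfloor$ is at most $M$-to-one. So for $X,Y\subset\{0,\dots,N-1\}$,
\begin{equation}\label{eq:floor}
\|\Char_X\Fc_{N,\theta}\Char_Y\|\le\kappa\sqrt M\,\|\Char_X\Fc_N\Char_{\lfloor\theta Y\rfloor}\|\le\kappa\sqrt M.
\end{equation}

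Third, moving $\theta$ by at most $1/N$ changes $r_k(\theta)$ by a factor at most $\kappa$. Suppose that $X=\Cc_k$ is random and that the hypothesis of Lemma \ref{lem:mom} holds for every $K=\Fc_{N,\theta}$. Markov's inequality and a union bound over $\theta\in N^{-1}\Z\cap[1/M,1]$ give
\begin{equation}\label{eq:net}
\Pb\Big(\sup_\theta r_k(\theta)>3\kappa\Lambda\Big)\le N^29^{-m}.
\end{equation}

Fourth, we compare the discrete and continuous norms; see \cite[Proposition 5.8]{DJ2} for an earlier comparison of this kind. Here $N$ may be any positive integer. Let $X\subset\{0,\dots,N-1\}$, $\widetilde X=(X+[0,1])/N$ and $h=(2\pi\theta N)^{-1}$. The coordinates $(a+s)/N$ and $(b+t)/N$ identify $L^2(\widetilde X)$ with $l^2(X)\otimes L^2[0,1]$. In these coordinates $\Fc_h$ has kernel
$$\sqrt\theta\,\Fc_{N,\theta}(a,b)\,\e\Big(-\theta\frac aNt\Big)\,\e\Big(-\theta s\frac{b+t}N\Big).$$
Therefore
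\begin{equation}\label{eq:comp}
\kappa^{-2}\sqrt\theta\,\|\Char_X\Fc_{N,\theta}\Char_X\|\le\|\Char_{\widetilde X}\Fc_h\Char_{\widetilde X}\|\le\kappa^2\sqrt\theta\,\|\Char_X\Fc_{N,\theta}\Char_X\|.
\end{equation}
The norm in \eqref{eq:FUP} does not change when either set is translated. For $N=M^k$, the set $\Cc_\infty(h)$ is covered by $2M+1$ translates of $\widetilde{\Cc}_k$. When $\theta=1$, the set $\widetilde{\Cc}_k$ is covered by $7$ translates of $\Cc_\infty(h)$. Thus, for both ensembles,
\begin{align}
\|\Char_{\Cc_\infty(h)}\Fc_h\Char_{\Cc_\infty(h)}\|&\le C_M\,r_k(\theta)&&\text{if }h=(2\pi\theta M^k)^{-1},\label{eq:forth}\\
\|\Char_{\Cc_\infty(h)}\Fc_h\Char_{\Cc_\infty(h)}\|&\ge c\,r_k&&\text{if }h=(2\pi M^k)^{-1}.\label{eq:back}
\end{align}
Every $h<(2\pi)^{-1}$ has the form in \eqref{eq:forth}. For larger $h$, the trivial bound $1$ suffices.

\subsection{Sets with few branches}
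Let $N=M^k$, and write $a=\sum_{i=1}^ka_iM^{k-i}$ in base $M$. For $X\subset\{0,\dots,N-1\}$, let $n_i(X)$ be the largest number of values of $a_i$ among elements of $X$ with prescribed $a_1,\dots,a_{i-1}$.

\begin{lem}\label{lem:branch}
Let $1\le q\le A^{1/4}$ and $I,J\subset\{1,\dots,k\}$. Suppose that $n_i(X)\le q$ for $i\in I$ and $n_j(Y)\le q$ for $j\in J$. Then for all $\theta\in[1/M,1]$,
$$\|\Char_X\Fc_{N,\theta}\Char_Y\|\le\kappa M(3\kappa)^k\alpha^{\frac{|I|+|J|-k}2}.$$
\end{lem}

\begin{proof}
\emph{Step 1.} For arbitrary $X,Z\subset\{0,\dots,N-1\}$, we claim that
\begin{equation}\label{eq:prod}
\|\Char_X\Fc_N\Char_Z\|\le\kappa^k\prod_{i=1}^k\min\Big\{1,\frac{n_i(X)\,n_{k+1-i}(Z)}M\Big\}^{1/2}.
\end{equation}
Use \eqref{eq:fft} with $\theta=1$, where $a'$ is the first digit of $a$ and $b'$ is the last digit of $b$. Remove $\e(-xy)$ by $(*)$.

For each fixed $b''$, the transform $b'\to a'$ is a submatrix of $\Fc_M$ with at most $n_1(X)$ rows and $n_k(Z)$ columns. By unitarity and the Hilbert-Schmidt bound, its norm is at most the factor $i=1$ of the product. For each fixed $a'$, the transform $b''\to a''$ is the submatrix of $\Fc_{N/M}$ with rows $\{a'':a\in X\}$ and columns $\lfloor Z/M\rfloor$. Induction on $k$ gives \eqref{eq:prod}.

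\emph{Step 2.} Let $Z=\lfloor\theta Y\rfloor$ and $\lambda=1/\theta\in[1,M]$, and put
$$\gamma_1=\min\{1,q/\lambda\},\qquad\gamma_2=\min\{1,q\lambda/M\}.$$
Writing $[\,\cdot\,]$ for the indicator of a condition, we claim that
\begin{equation}\label{eq:count}
n_j(Z)\le9M\,\gamma_1^{[j-1\in J]}\,\gamma_2^{[j\in J]}.
\end{equation}
Call $[sM^{k-i},(s+1)M^{k-i})$, $s\in\Z$, a cell of level $i$. Let $\ell=M^{k-j}$. Take an interval $\mathcal I$ of length $\lambda M\ell$, divided into $M$ pieces of length $\lambda\ell$. To bound $n_j(Z)$, it suffices to count the pieces that meet $Y$.

The interval $\mathcal I$ meets at most $3\lambda$ cells of level $j-1$, and at most two cells of level $j-2$. So if $j-1\in J$, at most $2q$ of the former contain points of $Y$. Each cell of level $j-1$ meets at most $3M/\lambda$ pieces. If $j\in J$, the points of $Y$ in it lie in at most $q$ cells of level $j$, and hence in at most $2q$ pieces. Multiplying the two counts gives \eqref{eq:count}.

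\emph{Step 3.} Let $g_s=\min\{1,q\gamma_s\}$ for $s=1,2$. Then $g_1g_2\le q^4/M\le\alpha$. Since $\gamma_1,\gamma_2\le1\le q$, we also have $\min\{1,q\gamma_1\gamma_2\}\le g_1g_2$. By \eqref{eq:count}, for $i\in I$ the minimum in \eqref{eq:prod} is at most
$$9\,g_1^{[k-i\in J]}\,g_2^{[k+1-i\in J]}.$$
Each of the two conditions holds for at least $p=\max\{0,|I|+|J|-k-1\}$ elements $i\in I$. Bounding the factors with $i\notin I$ by $1$, we obtain
$$\|\Char_X\Fc_N\Char_Z\|\le(3\kappa)^k\alpha^{p/2}\le(3\kappa)^k\sqrt M\,\alpha^{\frac{|I|+|J|-k}2}.$$
The lemma follows from \eqref{eq:floor}.
\end{proof}

\subsection{One random alphabet}

\begin{proof}[Proof of Theorem \ref{thm:allh}]
We may assume that $A$ is large. Set
$$k=\lceil\log M\rceil\le2A^{1/20},\qquad m=\lfloor A^{1/4}/k\rfloor-1,\qquad q=(m+1)k\le A^{1/4}.$$
Take $X=\Cc_k(M,\Bc)$. Each event $\{a\in X\}$ depends on at most $k$ of the variables $\xi_0,\dots,\xi_{M-1}$. For $0\le a<N$ and a set $S$ of digits, define
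$$I(a,S)=\big\{i:a_i\in S\cup\{a_1,\dots,a_{i-1}\}\big\},\qquad X^I_S=\{a:I(a,S)=I\}.$$
Let $\Pi_I$ be the projection associated with the family $(X^I_S)_S$. Then $\sum_I\Pi_I=1$, where $I$ runs over the subsets of $\{1,\dots,k\}$.

Let $u$ be supported in $X$, and fix $a$ and $I$. If $I(a,S)=I$, then $U=\{a_i:i\notin I\}$ has exactly $k-|I|$ elements and is disjoint from $S$. The set $U$ does not depend on $S$, and $u(a)$ vanishes unless $U\subset\Bc$. So \eqref{eq:avg} gives
$$\|\Pi_Iu\|^2\le\alpha^{k-|I|}\|u\|^2.$$

If $|S|\le mk$, then $n_i(X^I_S)\le q$ for all $i\in I$. Let $u,v$ be supported in $X$, with one of them of degree at most $mk$. By \eqref{eq:block} and Lemma \ref{lem:branch},
$$|\langle\Fc_{N,\theta}v,u\rangle|\le\sum_{I,J}\kappa M(3\kappa)^k\alpha^{\frac{|I|+|J|-k}2}\alpha^{\frac{k-|I|}2}\alpha^{\frac{k-|J|}2}\|u\|\|v\|=\Lambda\|u\|\|v\|,$$
where $\Lambda=\kappa M(12\kappa)^k\alpha^{k/2}$. By \eqref{eq:net} and \eqref{eq:transfer}, we have $\sup_\theta r_k(\theta)\le3\kappa\Lambda$ for all alphabets outside a set of measure
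$$2N^29^{-m}\le2\exp(8A^{1/10})\,9^{-m}\le C\exp(-cA^{1/5}).$$

Since $M\le e^k$, these alphabets satisfy $\kappa\,r_k(\theta)\le(C_1\sqrt\alpha)^k$ for all $\theta$, with an absolute constant $C_1\ge1$. Now split any $n\in\N$ into blocks of length $k$ and a remainder. Applying \eqref{eq:sub} repeatedly, and \eqref{eq:floor} to the remainder, we get
$$r_n(\theta)\le C_M(C_1\sqrt\alpha)^n=C_M\,M^{-n\left(\frac{1-\delta}2-\frac{\log C_1}{\log M}\right)}\quad\text{for all }n\text{ and }\theta.$$
The theorem follows from \eqref{eq:forth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
We use two results of Dyatlov-Jin. First, by \cite[Theorem 1 and Proposition 2.6]{DJ1},
$$\limsup_{k\to\infty}\varrho(B_{M^k})\le M^{-\beta(M,\Ac)}.$$
The right-hand side is at most $r_1$, which proves (i).

Second, for a multiple $N$ of $M$ with $M^k\le N<M^{k+1}$, let $X=\{\lceil aN/M^k\rceil:a\in\Cc_k\}$. If $\|\Char_X\Fc_N\Char_X\|=O(N^{-\gamma})$, then $\limsup\varrho(B_N)\le M^{-\gamma}$; see \cite[Section 5.1]{DJ2} and \cite[Section 1]{Ka}. The set $\widetilde X$ lies within distance $(M+2)/N$ of $\Cc_\infty$. So it is covered by $O(M)$ translates of $\Cc_\infty(h)$, where $h=(2\pi N)^{-1}$. By \eqref{eq:comp} and Theorem \ref{thm:allh}, we may take $\gamma=\frac{1-\delta}2-\frac C{\log M}$. This proves (ii).
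\end{proof}

\subsection{Independent alphabets}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Fix $k$. The independent variables are now the alphabets $\Ac_w$ for the words $w$ of length less than $k$. Each event $\{a\in\Cc_k\}$ depends on $k$ of them. For a set $S$ of words, let $i(a,S)$ be the largest $i\in\{1,\dots,k\}$ with $a_1\cdots a_{i-1}\in S$, or $0$ if there is none. Put $X^i_S=\{a:i(a,S)=i\}$, and let $\Pi_0,\dots,\Pi_k$ be the associated projections. Their sum is the identity.

If $i(a,S)=i$, then $S$ is disjoint from $U=\{a_1\cdots a_{j-1}:i<j\le k\}$. The event that $a_j\in\Ac_{a_1\cdots a_{j-1}}$ for all $j>i$ is determined by the variables in $U$ and has probability $\alpha^{k-i}$. By \eqref{eq:avg},
$$\|\Pi_iu\|^2\le\alpha^{k-i}\|u\|^2\quad\text{for }u\text{ supported in }\Cc_k.$$

Let $m=\lceil2k\log M\rceil$ and $d=mk$. If $|S|\le d$, then $|X^i_S|\le dM^{k-i+1}$. The Hilbert-Schmidt bound and \eqref{eq:floor} give
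$$\|\Char_{X^i_S}\Fc_{N,\theta}\Char_{X^j_S}\|\le\kappa dM\min\big\{1,M^{-\frac{i+j-k}2}\big\}\le\kappa dM\,\alpha^{\frac{i+j-k}2}.$$
Sum \eqref{eq:block} over $i$ and $j$. The hypothesis of Lemma \ref{lem:mom} then holds with
$$\Lambda=(k+1)^2\kappa dM\alpha^{k/2}\le C_Mk^4\alpha^{k/2}.$$
The right-hand side of \eqref{eq:net} is at most $M^{-2k}$. By the Borel-Cantelli lemma, almost surely $\sup_\theta r_k(\theta)\le C_Mk^4\alpha^{k/2}$ for all large $k$. The upper bound follows from \eqref{eq:forth}. The optimality of the power follows from \eqref{eq:back} and $r_k\ge\alpha^{k/2}$.
\end{proof}

\section{Future investigations}

Theorem \ref{thm:main} identifies the constant in the $1/\log M$ term of $\beta^s(M,\Ac)$. For the limiting exponent we have found only the order of this term. We do not know whether
$$\Big(\frac{1-\delta}2-\beta(M,\Ac)\Big)\log M$$
converges in probability for fixed $\delta$ as $M\to\infty$. By \eqref{eq:limit}, a limit would lie in $[\log(2/\sqrt3),\log2]$. By Theorem \ref{thm:super}, it would be enough to find the limit of $\alpha^{-k/2}r_k$ for each fixed $k$.

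We have not optimized the error $A^{-1/8}$ in Theorem \ref{thm:main} or the constant in the exponent of Theorem \ref{thm:allh}. The correct size of the logarithmic factor in Theorem \ref{thm:tree} also remains open.

\end{document}
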